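\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs,enumerate}
\parskip=\smallskipamount
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Carleman approximation characterises Oka manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a complex manifold $Y$ of dimension $n$ is an Oka manifold if and only if every continuous map from the real $(n+1)$-cube to $Y$ is a uniform limit of entire maps $\C^{n+1}\to Y$. In particular, the converse of Chenoweth's Carleman approximation theorem holds, even when no derivatives are approximated. The proof rests on the recent local characterisation of Oka manifolds and on the fact that the largest open Oka subset of a complex manifold is locally Stein. It also shows that sets of covering dimension at most $n-2$ are removable for the Oka property. Approximation in real dimension $n$ forces $Y$ to be Liouville, whereas Carleman approximation in dimensions below $n$ does not.
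\end{abstract}

\maketitle

\section{Introduction}

Carleman's theorem \cite{Car} of 1927 says that entire functions are dense in $\mathscr C(\R)$ for the fine topology. It was extended to $\R^d\subset\C^d$ by Scheinberg \cite{Sch}, and to holomorphically convex totally real sets with bounded exhaustion hulls in Stein manifolds by Manne, \O vrelid and Wold \cite{MOW}. Chenoweth \cite{Che} showed that the target $\C$ can be replaced by any Oka manifold. He asked whether, conversely, a manifold that admits Carleman approximation on all of these sets must be Oka. The difficulty is that a holomorphic map which approximates on a totally real set is under no control away from that set. For background on Oka manifolds we refer to \cite{For}.

Let $I=[-1,1]$. Our main result answers the question, and shows that one real cube suffices as a test.

\begin{thm}\label{main}
Let $Y$ be a connected complex manifold of dimension $n\ge1$ and let $k\ge0$ be an integer. The following are equivalent.
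\begin{enumerate}[\rm(a)]
\item $Y$ is an Oka manifold.
\item For every Stein manifold $X$ and every smooth closed totally real set $M\subset X$ which is $\mathscr O(X)$-convex and has bounded exhaustion hulls, $M$ admits $\mathscr C^k$-Carleman approximation of maps into $Y$.
\item $\R^{n+1}\subset\C^{n+1}$ admits $\mathscr C^k$-Carleman approximation of maps into $Y$.
\item Every continuous map $I^{n+1}\to Y$ is a uniform limit of restrictions of holomorphic maps $\C^{n+1}\to Y$.
\end{enumerate}
\end{thm}

Informally, the Oka manifolds are exactly the targets for which the Weierstrass approximation theorem holds. The data in (d) are merely continuous, and their dimension is about half the real dimension of $Y$. Yet (d) implies the full Oka principle for all Stein sources.

The theorem comes from a study of arbitrary targets. Let $G(Y)$ be the union of all open Oka subsets of $Y$. It is itself Oka (see Subsection \ref{sub:oka}), and we call it the \emph{Oka locus} of $Y$.

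\begin{thm}\label{locus}
Let $Y$ be a complex manifold of dimension $n\ge1$.
\begin{enumerate}[\rm(i)]
\item If a holomorphic map $F:\C^d\to Y$ has rank $n$ somewhere, then $F(\C^d)\subset G(Y)$.
\item An analytic disc in $Y$ with boundary in $G(Y)$ lies in $G(Y)$.
\item For every coordinate ball $B\subset Y$, the set $B\cap G(Y)$ is pseudoconvex.
\item Every nonempty relatively open subset of $Y\setminus G(Y)$ has covering dimension at least $n-1$.
\end{enumerate}
In particular, if $E\subset Y$ is closed, $\dim E\le n-2$ and $Y\setminus E$ is Oka, then $Y$ is Oka.
\end{thm}

The next result describes what happens in lower dimensions. Recall that $Y$ is \emph{Liouville} if every plurisubharmonic function on $Y$ that is bounded above is constant.

\begin{thm}\label{sharp}
\leavevmode
\begin{enumerate}[\rm(i)]
\item Let $Y$ be connected of dimension $n$. If every continuous map $I^n\to Y$ is a uniform limit of restrictions of entire maps, then $G(Y)$ is dense and connected, and $Y$ is Liouville.
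\item For every $n\ge2$ there is a domain $Y\subset\C^n$ with dense Oka locus which is not Liouville, and hence not Oka, although $\R^d\subset\C^d$ admits $\mathscr C^0$-Carleman approximation of maps into $Y$ for every $d<n$.
\end{enumerate}
\end{thm}

Definitions and the results that we quote are collected in \S\ref{sec:prelim}. Theorem \ref{locus} is proved in \S\ref{sec:arb}, and Theorems \ref{main} and \ref{sharp} in \S\ref{sec:car}.

We end the introduction with three remarks.

The first concerns earlier work. We rely on the theorem of An, Du, Guo, Wang and Xie \cite{ADGWX} that the Oka property is detected by local families of entire curves. Their work builds on \cite{OAI}. They deduce that strongly dominable manifolds are Oka. Chenoweth's argument for dominability \cite[\S1]{Che}, combined with this, already gives (b)$\Rightarrow$(a) when $k\ge1$, because all first derivatives are then approximated. For $k=0$, approximation on cubes of the full dimension $2n$ can be handled by a degree argument and their removability theorem. The new part of Theorem \ref{main} is uniform approximation in dimension $n+1$. For $n\ge2$ the approximating cubes need not pass through any prescribed point, so neither argument applies.

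Secondly, Theorem \ref{locus}(i) and (ii) are a form of the propagation from the boundary of a disc to its interior used in \cite{OAI,ADGWX}. Our proof of these two parts uses their device of gluing only the centres of two sprays. The last assertion of Theorem \ref{locus} complements \cite[Theorem 1.8]{ADGWX}, which removes sets of vanishing $(2n-1)$-dimensional Hausdorff measure. Our condition is topological, and $E$ may have positive volume.

Thirdly, Theorem \ref{sharp} shows that $n$ is the exact threshold for the Liouville property, and that $n+1$ in Theorem \ref{main} cannot be lowered by more than one. We have not been able to decide whether it can be lowered to $n$.

\section{Preliminaries}\label{sec:prelim}

We write $\Delta$ for the open unit disc, $\mathbb T$ for its boundary, and $B_r$ for the open ball of radius $r$ about $0$ in $\C^n$. An \emph{analytic disc} in $Y$ is a holomorphic map from a neighbourhood of $\overline\Delta$ to $Y$. A \emph{coordinate ball} is an open subset of $Y$ which a holomorphic chart identifies with a ball in $\C^n$. Pseudoconvex open sets may be disconnected or empty. Homology has integer coefficients.

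\subsection{Oka manifolds}\label{sub:oka}
A complex manifold $Z$ is \emph{Oka} if every holomorphic map to $Z$ from a neighbourhood of a compact convex set $K\subset\C^m$, $m\ge1$, is a uniform limit on $K$ of entire maps. We do not require $Z$ to be connected.

We use the Oka principle \cite[Theorem 5.4.4]{For} in the following form. Let $Z$ be Oka, $X$ Stein and $K\subset X$ a compact $\mathscr O(X)$-convex set. Then a continuous map $X\to Z$ which is holomorphic near $K$ is a uniform limit on $K$ of holomorphic maps $X\to Z$, with interpolation of finite jets at finitely many points of $K$. In particular, any two points of a connected Oka manifold lie on an entire curve, so such a manifold is Liouville.

\begin{thm}[{\cite[Theorem 1.3, Lemma 2.1 and Proposition 2.2]{ADGWX}}]\label{criterion}
A complex manifold $Y$ of dimension $n$ is Oka if and only if every $x\in Y$ has a neighbourhood $V$ and holomorphic maps
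\[
h_1,\dots,h_n:V\times\C\to Y,\qquad h_j(y,0)=y,
\]
such that the vectors $\partial_\zeta h_j(x,0)$ form a basis of $T_xY$.
\end{thm}

The deep implication is that the condition is sufficient. For necessity, take an entire map $\Psi:\C^n\to Y$ with a local inverse $\lambda$ near $x$, and put $h_j(y,\zeta)=\Psi(\lambda(y)+\zeta e_j)$. As observed in \cite{ADGWX}, the theorem implies that a union of open Oka subsets is Oka. Thus $G(Y)$ is the largest open Oka subset of $Y$.

\subsection{Carleman approximation}
Fix a distance on $Y$ inducing its topology, and let $M$ be a closed subset of a complex manifold $X$. We say that $M$ \emph{admits $\mathscr C^0$-Carleman approximation of maps into $Y$} if, for all continuous maps $f:X\to Y$ and $\epsilon:M\to(0,\infty)$, there is $g\in\mathscr O(X,Y)$ with
\[
\operatorname{dist}(f(x),g(x))<\epsilon(x)\qquad\text{for }x\in M.
\]
For $k\ge1$, one takes $f$ of class $\mathscr C^k$ with $\bar\partial f$ and its derivatives of order less than $k$ vanishing on $M$. One then asks that the $k$-jet of $f$ along $M$ be approximated in the fine topology. See \cite[\S2]{Che} for details, and for the convexity conditions in Theorem \ref{main}(b). These conditions hold for $\R^d\subset\C^d$.

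\begin{thm}[{\cite[Theorem 1]{Che}}]\label{chenoweth}
In Theorem \ref{main}, {\rm(a)} implies {\rm(b)}.
\end{thm}

\begin{defn}
A complex manifold $Y$ has \emph{property $W_d$} if every continuous map $I^d\to Y$ is a uniform limit of restrictions of holomorphic maps $\C^d\to Y$.
\end{defn}

\subsection{Sets with pseudoconvex complement}
The number $n+1$ enters through the following lemma.

\begin{lemma}\label{topology}
Let $B\subset\C^n$ be an open ball and $E\subset B$ a relatively closed set such that $B\setminus E$ is pseudoconvex. Suppose that
\begin{equation}\label{negligible}
H_j(U,U\setminus E)=0\qquad\text{for }j\le n+1
\end{equation}
for every convex open set $U\subset B$. Then $E$ is empty.
\end{lemma}

\begin{proof}
If $U\subset B$ is convex and open, then $U\setminus E=U\cap(B\setminus E)$ is pseudoconvex, and hence Stein. By the Andreotti--Frankel theorem \cite{AF}, $H_j(U\setminus E)=0$ for $j>n$. The exact sequence of the pair gives $H_j(U,U\setminus E)=0$ for $j>n+1$. Together with \eqref{negligible}, this shows that
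\begin{equation}\label{acyclic}
H_*(U,U\setminus E)=0.
\end{equation}

The intersection of a convex set with a union of $m$ convex sets is again a union of $m$ convex sets. By the relative Mayer--Vietoris sequence and induction on $m$, \eqref{acyclic} holds for all finite unions of convex open subsets of $B$. Singular chains have compact support, so it holds for all open $U\subset B$.

Suppose that $p\in E$. Applying \eqref{acyclic} to $B$ and to $B\setminus\{p\}$, we find that both have the homology of $B\setminus E$. This is impossible, since $B$ is contractible and $H_{2n-1}(B\setminus\{p\})\ne0$.
\end{proof}

\section{Arbitrary target}\label{sec:arb}

In this section $Y$ is any complex manifold of dimension $n\ge1$. Parts (i) and (ii) of Theorem \ref{locus} both follow from the next proposition.

Let $Z$ be an Oka manifold of dimension $n$ and let $\Phi:Z\to Y$ be holomorphic. Assume that the open set $Z^\circ$ on which $\Phi$ is locally biholomorphic is dense in $Z$. An analytic disc $\varphi$ in $Y$ is a \emph{$\Phi$-disc} if $\varphi|_{\mathbb T}=\Phi\circ\psi$ for some continuous map $\psi:\mathbb T\to Z^\circ$. Let $Y_\Phi$ be the union of the sets $\varphi(\Delta)$ over all $\Phi$-discs $\varphi$.

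\begin{prop}\label{discs}
The set $Y_\Phi$ is an open Oka subset of $Y$ containing $\Phi(Z)$.
\end{prop}

The idea is to put a $\Phi$-disc in a holomorphic family, continue the lifted boundaries to the exterior of the disc by the Oka principle in $Z$, and glue. This produces the families of entire curves required by Theorem \ref{criterion}.

\begin{proof}
The set $Z\setminus Z^\circ$ is analytic and nowhere dense. Every point of $Z$ is therefore the centre of a small analytic disc not contained in it. For a suitable radius, the boundary of this disc lies in $Z^\circ$. Composing with $\Phi$ shows that $\Phi(Z)\subset Y_\Phi$.

Let $x\in Y_\Phi$. After an automorphism of $\Delta$, we have $x=\varphi(0)$ for a $\Phi$-disc $\varphi$, with boundary lift $\psi$.

\emph{Step 1: coordinates along the disc.}
The graph of $\varphi$ has a product neighbourhood (a standard consequence of Siu's theorem; see \cite[Lemma 2.3]{ADGWX}). That is, there are $0<\epsilon<1/4$ and a holomorphic map
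\[
\theta:\{|\zeta|<1+2\epsilon\}\times B_5\to Y,\qquad\theta(\zeta,0)=\varphi(\zeta),
\]
such that $(\zeta,v)\mapsto(\zeta,\theta(\zeta,v))$ is biholomorphic onto an open subset of $\C\times Y$. The projection
\[
\{(\zeta,v,z):z\in Z^\circ,\ \Phi(z)=\theta(\zeta,v)\}\ni(\zeta,v,z)\longmapsto(\zeta,v)
\]
is locally biholomorphic, and $\psi$ defines a section of it over the compact set $\mathbb T\times\{0\}$. Such a section extends to a neighbourhood, and the extension is holomorphic. After decreasing $\epsilon$ and rescaling $v$, we thus have a holomorphic map
\[
\tilde\theta:\{1-2\epsilon<|\zeta|<1+2\epsilon\}\times B_5\to Z^\circ,\qquad\Phi\circ\tilde\theta=\theta.
\]

Let $A=\{1-\epsilon<|\zeta|<1+\epsilon\}$. Split the Laurent series of $u\in H^\infty(A,\C^n)$ into its nonnegative and negative parts, $u=P_+u+P_-u$. Then $P_+u$ is holomorphic on $\{|\zeta|<1+\epsilon\}$ and $P_-u$ is holomorphic on $\{|\zeta|>1-\epsilon\}$. On these sets they are bounded by $C\|u\|_A$, where $C\ge1$ depends only on $\epsilon$. Fix $\eta>0$ with $C\eta<1/16$.

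\emph{Step 2: continuation to the exterior.}
The compact set $K=\overline A\times\overline B_4$ is holomorphically convex in $\C^*\times\C^n$. Composing $\tilde\theta$ with a retraction onto a slightly larger product gives a continuous map $\C^*\times\C^n\to Z$ that equals $\tilde\theta$ near $K$. By the Oka principle, $\tilde\theta$ is a uniform limit on $K$ of holomorphic maps
\[
g:\C^*\times\C^n\to Z.
\]
Choose $g$ so close to $\tilde\theta$ that $g(K)\subset Z^\circ$ and
\begin{equation}\label{transition}
\Phi(g(\zeta,v))=\theta(\zeta,v+c(\zeta,v))\qquad\text{on }A\times B_4,
\end{equation}
where $c$ is holomorphic and $|c|\le\eta$. By the Cauchy estimates, $c(\zeta,\cdot)$ is $\eta$-Lipschitz on $B_3$.

\emph{Step 3: gluing.}
Let $(a,b)$ lie in the unit ball of $\C^n\times\C^n$, so that $|a+b\zeta|<2$ for $|\zeta|<1+\epsilon$. Consider the equation
\begin{equation}\label{fixed}
u(\zeta)=c\big(\zeta,a+b\zeta-P_-u(\zeta)\big),\qquad\zeta\in A.
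\end{equation}
Its right-hand side maps the ball $\{\|u\|_A\le\eta\}$ of $H^\infty(A,\C^n)$ into itself, with Lipschitz constant at most $C\eta<1$. It therefore has a unique solution $u=u_{a,b}$ in this ball. The iterates starting from $0$ converge uniformly in $(\zeta,a,b)$, so the solution is holomorphic in these variables jointly. Define
\[
H(\zeta,a,b)=
\begin{cases}
\theta\big(\zeta,a+b\zeta+P_+u_{a,b}(\zeta)\big)&\text{if }|\zeta|<1+\epsilon,\\
\Phi\big(g(\zeta,a+b\zeta-P_-u_{a,b}(\zeta))\big)&\text{if }|\zeta|>1-\epsilon.
\end{cases}
\]
The two expressions agree on $A$ by \eqref{transition} and \eqref{fixed}. Hence $H$ is holomorphic and defined for all $\zeta\in\C$. Since $g(K)\subset Z^\circ$, each $H(\cdot,a,b)$ restricts to a $\Phi$-disc. Its values for $|\zeta|\ge1$ lie in $\Phi(Z)$. Thus $H$ takes all its values in $Y_\Phi$.

\emph{Step 4: normalisation.}
Put
\[
J(a,b)=\big(a+P_+u_{a,b}(0),\ b+(P_+u_{a,b})'(0)\big).
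\]
We have $|J-\mathrm{id}|\le2C\eta<1/8$ on the unit ball, so $J-\mathrm{id}$ is $1/4$-Lipschitz on the closed ball of radius $1/2$. By the contraction principle, $J$ has a holomorphic right inverse $S$ on the ball of radius $1/4$.

Since $\partial_v\theta(0,0)$ is invertible, the vectors $\varphi'(0)+\partial_v\theta(0,0)w$ with $|w|<1/8$ fill an open subset of $T_xY$. Choose $w_1,\dots,w_n$ for which they form a basis. For $y$ in a small neighbourhood $V$ of $x$, define $v(y)$ by $\theta(0,v(y))=y$ and set
\[
h_j(y,\zeta)=H\big(\zeta,S(v(y),w_j)\big).
\]
Then $h_j$ is holomorphic on $V\times\C$, takes values in $Y_\Phi$, and satisfies
\[
h_j(y,0)=y,\qquad\partial_\zeta h_j(x,0)=\varphi'(0)+\partial_v\theta(0,0)w_j.
\]
The first identity shows that $V\subset Y_\Phi$, so $Y_\Phi$ is open. By Theorem \ref{criterion}, it is Oka.
\end{proof}

\begin{proof}[Proof of Theorem \ref{locus}]
(i) Let $z_0\in\C^d$. The holomorphic section $z\mapsto dF_z(z-z_0)$ of $F^*TY$ is not identically zero, for otherwise $F$ would be constant on every line through $z_0$. So there is a point $z_1$ at which this section is nonzero and $F$ has rank $n$. Choose an $n$-dimensional linear subspace $L$ that contains $z_1-z_0$ and is complementary to $\ker dF_{z_1}$. Proposition \ref{discs} applies to $Z=z_0+L$ and $\Phi=F|_Z$, and gives $F(z_0)\in G(Y)$.

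(ii) Apply Proposition \ref{discs} to the inclusion $G(Y)\hookrightarrow Y$.

(iii) Let $D=B\cap G(Y)$, regarded as an open subset of $\C^n$, and let $\delta$ be the Euclidean distance to $\C^n\setminus D$. Let $\varphi$ be an affine analytic disc in $D$ and $P$ a polynomial with $\delta\circ\varphi\ge|e^P|$ on $\mathbb T$. For $w\in B_1$, the disc $\varphi+e^Pw$ has its boundary in $D$. It lies in $B$ by convexity, and therefore in $D$ by (ii). Hence $\delta\circ\varphi\ge|e^P|$ on $\Delta$. This shows that $-\log\delta$ is plurisubharmonic on $D$, so $D$ is pseudoconvex.

(iv) Let $B$ be a coordinate ball such that $E=B\setminus G(Y)$ has covering dimension at most $n-2$. We must show that $E$ is empty. For open $U\subset B$, Alexander duality gives
\[
H_j(U,U\setminus E)\cong\check H_c^{2n-j}(E\cap U).
\]
Compactly supported \v Cech cohomology vanishes in degrees above the covering dimension (see \cite{Bre} for both facts). If $j\le n+1$, then $2n-j\ge n-1$, so \eqref{negligible} holds. By (iii) and Lemma \ref{topology}, $E$ is empty.

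The last assertion follows from (iv), because its hypothesis gives $Y\setminus G(Y)\subset E$.
\end{proof}

\section{Carleman target}\label{sec:car}

We now prove Theorems \ref{main} and \ref{sharp}. Lemma \ref{rank} shows that uniform closeness on a totally real $n$-ball forces a holomorphic map to have rank $n$ somewhere. With Theorem \ref{locus}(i), this turns $W_d$, for $d\ge n$, into a topological property of the Oka locus (Proposition \ref{push}). Theorem \ref{main} then follows from Lemma \ref{topology}.

\begin{lemma}\label{rank}
Let $Q=\{x\in\R^n:|x|\le r\}$. Let $F$ be a holomorphic map from a neighbourhood of $Q$ in $\C^n$ to $\C^n$ with $|F(x)-x|\le r/4$ on $Q$. Then $\det F'$ is not identically zero on $Q$.
\end{lemma}

\begin{proof}
We use Weierstrass's Gaussian kernel. For $t>0$, the form
\[
\omega_t=e^{-t(z_1^2+\dots+z_n^2)}\,dz_1\wedge\dots\wedge dz_n
\]
is closed on $\C^n$. Let $R(x,s)=x+s(F(x)-x)$. If $x\in\partial Q$, $0\le s\le1$ and $z=R(x,s)$, then
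\[
\operatorname{Re}(z_1^2+\dots+z_n^2)=|\operatorname{Re}z|^2-|\operatorname{Im}z|^2\ge\tfrac9{16}r^2-\tfrac1{16}r^2=\tfrac12r^2.
\]
By Stokes' theorem,
\[
\int_QF^*\omega_t-\int_Qe^{-t|x|^2}dx=\pm\int_{\partial Q\times[0,1]}R^*\omega_t=O(e^{-tr^2/2}),
\]
where the implied constant depends on $F$ but not on $t$. The Gaussian integral is asymptotic to $(\pi/t)^{n/2}$ as $t\to\infty$. So $\int_QF^*\omega_t\ne0$ for large $t$. Since $F^*\omega_t$ contains the factor $\det F'$, the lemma follows.
\end{proof}

\begin{prop}\label{push}
Let $\dim Y=n$ and $d\ge n$. Then $Y$ has property $W_d$ if and only if every continuous map $I^d\to Y$ is a uniform limit of continuous maps $I^d\to G(Y)$.
\end{prop}

\begin{proof}
Assume $W_d$, and let $f:I^d\to Y$ be continuous. Choose a chart centred at $f(0)$. Let $\chi:I^d\to[0,1]$ be continuous, supported in a small ball about $0$, and equal to $1$ near $0$. Using the chart on the support of $\chi$, put
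\[
f_1(x)=(1-\chi(x))f(x)+\chi(x)\,(x_1,\dots,x_n),
\]
and put $f_1=f$ elsewhere. If the support is small enough, $f_1$ is as close to $f$ as we wish. For some $r>0$ we have $f_1(x)=(x_1,\dots,x_n)$ when $|x|\le r$.

Let $F:\C^d\to Y$ be an entire map that is sufficiently close to $f_1$ on $I^d$. Lemma \ref{rank} applies, in the chart, to the restriction of $F$ to $\C^n\times\{0\}$. Thus $F$ has rank $n$ somewhere. By Theorem \ref{locus}(i), its whole image lies in $G(Y)$, as required.

Conversely, a continuous map $I^d\to G(Y)$ extends continuously to $\C^d$ by a retraction. Theorem \ref{chenoweth} with $k=0$ approximates it by entire maps into the Oka manifold $G(Y)$.
\end{proof}

The next lemma is the familiar passage from approximation to local connectivity in the theory of negligible sets; compare \cite{Tor}.

\begin{lemma}\label{connected}
Suppose that $\dim Y=n$ and that $Y$ has property $W_d$ for some $d\ge n$. Let $U$ be a nonempty convex open subset of a coordinate ball. Then $U\cap G(Y)$ is nonempty and $(d-1)$-connected.
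\end{lemma}

\begin{proof}
Applying Proposition \ref{push} to constant maps shows that $G(Y)$ is dense. Let $1\le j\le d$ and let $\sigma:\partial I^j\to U\cap G(Y)$ be continuous. By convexity, $\sigma$ extends to a map $f:I^j\to U$. Compose $f$ with the projection $I^d\to I^j$, apply Proposition \ref{push}, and restrict to $I^j\times\{0\}$. This gives maps $g:I^j\to G(Y)$ arbitrarily close to $f$. If $g$ is close enough, its image lies in $U$, and the straight-line homotopy from $\sigma$ to $g|_{\partial I^j}$ stays in the open set $U\cap G(Y)$. Hence $\sigma$ is null-homotopic in $U\cap G(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implication (a)$\Rightarrow$(b) is Theorem \ref{chenoweth}, and (c) is a special case of (b).

Assume (c), and let $f:I^{n+1}\to Y$ be continuous. Extend $f$ continuously to $\R^{n+1}$ and approximate it by a real analytic map, using the Whitney--Grauert approximation theorem \cite{Gra}. This map extends holomorphically to a neighbourhood $N$ of $\R^{n+1}$. Compose the extension with a smooth map $\C^{n+1}\to N$ that is the identity near $\R^{n+1}$. The result is a smooth map $\C^{n+1}\to Y$ which is holomorphic near $\R^{n+1}$ and close to $f$ on $I^{n+1}$. Applying (c) to it gives (d).

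Assume (d). Let $B$ be a coordinate ball and put $E=B\setminus G(Y)$. For every nonempty convex open $U\subset B$, the set $U\setminus E$ is nonempty and $n$-connected by Lemma \ref{connected}. By the Hurewicz theorem, its reduced homology vanishes in degrees at most $n$. Since $U$ is contractible, \eqref{negligible} holds. The set $B\setminus E$ is pseudoconvex by Theorem \ref{locus}(iii), so Lemma \ref{topology} shows that $E$ is empty. Hence $Y=G(Y)$ is Oka.
\end{proof}

We finish with the dimensions below $n+1$.

\begin{proof}[Proof of Theorem \ref{sharp}{\rm(i)}]
By Lemma \ref{connected}, $G(Y)$ meets each coordinate ball in a nonempty connected set. As $Y$ is connected, $G(Y)$ is dense and connected. Let $u$ be plurisubharmonic on $Y$ and bounded above. Then $u$ equals a constant $c$ on the Oka manifold $G(Y)$. By density and upper semicontinuity, $u\ge c$ on $Y$.

Let $p\in Y$, and choose a coordinate ball $B$ centred at $p=0$. Let $T\subset B$ be a torus $\{|z_1|=\dots=|z_n|=\rho\}$. Triangulate $T$ finely. For a fixed small $\eta>0$, let $U_\sigma\subset B$ be the $\eta$-neighbourhood of the convex hull of the simplex $\sigma$. The sets $U_\sigma\cap G(Y)$ are nonempty and $(n-1)$-connected. By induction over the skeleta, we obtain a continuous map $\tau:T\to B\cap G(Y)$ with $\tau(\sigma)\subset U_\sigma$ for every $\sigma$. After a small perturbation, $\tau$ is smooth.

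If the mesh and $\eta$ are small, $\tau$ is homotopic to the inclusion in $(\C^*)^n$. Stokes' theorem and Cauchy's formula then give
\[
(2\pi i)^nP(0)=\int_T\tau^*\Big(P(z)\,\frac{dz_1\wedge\dots\wedge dz_n}{z_1\cdots z_n}\Big)
\]
for every polynomial $P$. Thus $|P(0)|\le C\sup_{\tau(T)}|P|$ with $C$ independent of $P$. Applying this to the powers of $P$, we may take $C=1$. So $0$ belongs to the polynomial hull of $\tau(T)$. In the ball $B$, this hull coincides with the plurisubharmonic hull \cite[Theorem 4.3.4]{Hor}. Hence $u(p)\le\sup_{\tau(T)}u=c$, and $u$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}{\rm(ii)}]
Choose inductively a countable dense set $\Lambda\subset\C^n$ in which any $n$ distinct points are linearly independent. Any $n$ such points lie on a hyperplane $\{\ell=0\}$, where $\ell$ is affine and $\ell(0)=1$. Enumerate these functions as $\ell_1,\ell_2,\dots$.

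Let $m_j=\log\sup_{B_1}|\ell_j|\ge0$, and choose $\epsilon_j>0$ with $C=\sum_j\epsilon_jm_j<\infty$. The function
\[
v=C+\sum_j\epsilon_j\big(\log|\ell_j|-m_j\big)
\]
is a decreasing limit of plurisubharmonic functions on $B_1$, with $v(0)=0$. It is therefore plurisubharmonic, and $v\le C$. Choose $\delta_j>0$ so that $\epsilon_j(\log(\sqrt2\delta_j)-m_j)\le-C-1$, and put
\[
T_j=\{z\in\C^n:|\ell_j(z)|^2<\delta_j^2(1+|z|^2)\},\qquad G=\bigcup_jT_j,\qquad Y=B_1\cup G.
\]
Then $v\le-1$ on $B_1\cap G$. The function equal to $\max(v,-1)$ on $B_1$ and to $-1$ on $G$ is thus well defined, plurisubharmonic, bounded and nonconstant on $Y$.

We claim that $G$ is a connected Oka manifold. Fix $z\in T_j$. Let $L$ be the linear form on $\C^{n+1}$ with $L(1,\cdot)=\ell_j$, and consider the Hermitian form $q(W)=\delta_j^2|W|^2-|L(W)|^2$. We have $q(1,z)>0$, and $q$ is positive definite on $\ker L$. Since $\dim\ker L=n\ge2$, some nonzero vector of $\ker L$ is $q$-orthogonal to $(1,z)$. Hence $(1,z)$ lies in a $2$-plane on which $q$ is positive definite. This plane has a basis of the form $(1,z)$, $(0,e)$. Positive definiteness is an open condition, so
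\[
y+\C e'\subset T_j\qquad\text{for all $y$ near $z$ and all $e'$ near $e$.}
\]
Take a basis $e_1,\dots,e_n$ of $\C^n$ near $e$, and put $h_i(y,\zeta)=y+\zeta e_i$. Theorem \ref{criterion} shows that $G$ is Oka. For a generic $e'$, the line $z+\C e'$ meets the hyperplane $\{\ell_1=0\}\subset G$, so $G$ is connected. This proves the claim. Since $G\supset\Lambda$ is dense, $Y$ is a domain with dense Oka locus.

Finally, let $d<n$, and let $f:\R^d\to Y$ and $\epsilon:\R^d\to(0,\infty)$ be continuous. Take a sufficiently fine locally finite rectilinear triangulation of $\R^d$. Send each vertex $x$ to a point of $\Lambda$ sufficiently close to $f(x)$, and extend affinely over the simplices. This gives a continuous map $f_1$ with $|f_1-f|<\epsilon/2$. Each simplex has at most $n$ vertices, so its image lies in one of the hyperplanes $\{\ell_j=0\}$. Hence $f_1(\R^d)\subset G$. Apply Theorem \ref{chenoweth}, with $k=0$ and target $G$, to the map $z\mapsto f_1(\operatorname{Re}z)$. We obtain an entire map $g:\C^d\to G\subset Y$ with $|g-f_1|<\epsilon/2$, and hence $|g-f|<\epsilon$, on $\R^d$.
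\end{proof}

One case remains open: does $W_n$ imply the Oka property in dimension $n$? For $n=1$ it does, because a Riemann surface that receives a nonconstant entire map is Oka. For $n\ge2$, Proposition \ref{push} reduces the question to the following one. Can the complement of an Oka locus be nonempty, and yet be avoided by arbitrarily small perturbations of every continuous $n$-cube?

\begin{thebibliography}{99}

\bibitem{ADGWX} S. An, Y.-H. Du, B. Guo, P.-C. Wang and S.-Y. Xie, \emph{A local approximation characterization of Oka manifolds}, arXiv:2610.10475. Numbering refers to the version of 14 October 2026.

\bibitem{AF} A. Andreotti and T. Frankel, \emph{The Lefschetz theorem on hyperplane sections}, Ann. of Math. (2) 69 (1959), 713--717.

\bibitem{Bre} G. E. Bredon, \emph{Sheaf theory}, 2nd ed., Springer, 1997.

\bibitem{Car} T. Carleman, \emph{Sur un th\'eor\`eme de Weierstrass}, Ark. Mat. Astr. Fys. 20B (1927), 1--5.

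\bibitem{Che} B. Chenoweth, \emph{Carleman approximation of maps into Oka manifolds}, Proc. Amer. Math. Soc. 147 (2019), 4847--4861; arXiv:1804.10680.

\bibitem{For} F. Forstneri\v c, \emph{Stein manifolds and holomorphic mappings}, 2nd ed., Springer, 2017.

\bibitem{Gra} H. Grauert, \emph{On Levi's problem and the imbedding of real-analytic manifolds}, Ann. of Math. (2) 68 (1958), 460--472.

\bibitem{Hor} L. H\"ormander, \emph{An introduction to complex analysis in several variables}, 3rd ed., North-Holland, 1990.

\bibitem{MOW} P. E. Manne, N. \O vrelid and E. F. Wold, \emph{Holomorphic convexity and Carleman approximation by entire functions on Stein manifolds}, Math. Ann. 351 (2011), 571--585.

\bibitem{OAI} OpenAI, \emph{Every complex K3 surface is Oka}, preprint, 2026, github.com/openai/math.

\bibitem{Sch} S. Scheinberg, \emph{Uniform approximation by entire functions}, J. Analyse Math. 29 (1976), 16--18.

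\bibitem{Tor} H. Toru\'nczyk, \emph{Concerning locally homotopy negligible sets and characterization of $l_2$-manifolds}, Fund. Math. 101 (1978), 93--110.

\end{thebibliography}

\end{document}
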